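\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quasi-normal modes for de~Sitter-Reissner-Nordstr\"om black holes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Iantchenko's complete asymptotic expansion for the resonances of massless Dirac fields outside a de~Sitter-Reissner-Nordstr\"om black hole. One differential inequality for the Riccati equation excludes resonances away from the top of the potential barrier, uniformly in the angular momentum. The same inequality controls the outgoing solutions on a fixed rectangle around the top, and the argument principle then gives an exact quantization condition. No microlocal analysis, normal forms or special functions are used. We also correct the third term of the expansion and the multiplicity in the original statement.
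\end{abstract}

\section{Introduction}

The quasi-normal modes of a black hole are the damped oscillations which are outgoing at both ends of its exterior region. Their frequencies are called resonances. S\'a Barreto and Zworski \cite{SZ} proved that the high frequency resonances of the de~Sitter-Schwarzschild wave equation approach a lattice in every strip below the real axis. They used Sj\"ostrand's description \cite{Sj} of resonances generated by a non-degenerate critical point (see also \cite{BCD}).

Here we are concerned with the theorem of Iantchenko \cite[Theorem 2.1]{I}, which gives an expansion to all orders for massless uncharged Dirac fields on the de~Sitter-Reissner-Nordstr\"om background. Its proof uses the result of Kaidi and Kerdelhu\'e \cite{KK}, which rests on a quantum Birkhoff normal form and on the Helffer-Sj\"ostrand theory of resonances. A resonance free domain is taken from \cite{SZ}. The extension to rotating black holes in \cite{I2} is also microlocal. For scalar waves, Hitrik and Zworski \cite{HZ} describe the resonances in a sector, with exponentially small errors, by analytic microlocal methods. Stucker \cite{St} supplies the low energy estimates needed when the cosmological constant is zero. In one dimension, barrier top resonances have also been obtained by computing the scattering matrix with the exact WKB method \cite{R,FR}.

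We show that elementary facts on ordinary differential equations and holomorphic functions suffice. Let $u_\pm$ be the radial solutions which are outgoing at $\pm\infty$. We follow $u_\pm'/u_\pm$ along polygonal paths in the complex plane. Away from the barrier top energy, one path runs from end to end and shows that $u_+$ and $u_-$ are independent. Near that energy we use a small rectangle centred at the maximum of the potential. We control $u_+$ on two of its sides and $u_-$ on the other two. Their logarithmic derivatives, integrated around the rectangle, give a holomorphic function of the frequency whose non-negative integer values mark the resonances. We never need to approximate a solution near a turning point.

Several ingredients are classical. The reduction to a Schr\"odinger equation is the one in \cite{Ch,I}. Our paths are progressive in the sense of Olver \cite[Chapter 6]{O}, and invariant discs for the complex Riccati equation were developed by Finster and Smoller \cite{FS}. A contour depending on frequency and angular momentum also occurs in Zworski's method for exponentially decaying potentials (see the account in \cite[Section 1]{St}). Quantization by counting zeros goes back to Wentzel and Dunham \cite{Du}, and the link between cross ratios of solutions and periods is familiar in exact WKB theory. Formal expansions for black holes are derived in \cite{IW,DO}. What we add is the choice of paths and the short existence argument in Proposition \ref{p-top}, which turn the formal rule into a complete proof.

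\section{Definitions and main results}

Let $M>0$, $Q\in\R$, $\Lambda>0$ and
$$F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2 .$$
As in \cite{I}, we assume that the positive zeros of $F$ are $r_c<r_-<r_+$ and are simple. The case $Q=0$, in which $r_c$ is absent, is allowed. On $(r_-,r_+)$ define the Regge-Wheeler coordinate $x\in\R$ by $dx/dr=1/F$, and put
$$\alpha=\sqrt F/r,\qquad V=\alpha^2,\qquad \kappa_\pm=\tfrac12F'(r_\pm),\qquad \kappa_+<0<\kappa_- .$$
We have $dV/dr=-2r^{-5}(r^2-3Mr+2Q^2)$. By Rolle's theorem, $V$ has exactly one critical point in $(r_-,r_+)$, namely $r_0=\frac12(3M+\sqrt{9M^2-8Q^2})$, and it is a non-degenerate maximum. We normalize $x(r_0)=0$. From now on primes denote derivatives in $x$ when applied to functions of $x$, and
$$z_0=\alpha(0),\qquad \omega=\left(\tfrac12|V''(0)|\right)^{1/2}.$$

Spin-weighted spherical harmonics decompose the Dirac Hamiltonian $\cD^{\rm dSRN}$ into the orthogonal sum of the self-adjoint operators
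\begin{equation}\label{Dn}
\cD_n=-i\sigma_3\partial_x-n\alpha(x)\sigma_1\quad\text{on }L^2(\R;\C^2),\qquad n=l+\tfrac12\in\N=\{1,2,\dots\},
\end{equation}
with one copy for each $m=-l,\dots,l$ (see \cite[Section 2.1]{DN}). Here $\sigma_1,\sigma_3$ are the Pauli matrices. Resonances are the poles of the continuation of the cut-off resolvent $\chi(\cD^{\rm dSRN}-\lambda)^{-1}\chi$, $\chi\in C_0^\infty(\R)$, from $\Im\lambda>0$ to $\C$. That this continuation is meromorphic is part of the setting of \cite[Section 1]{I}. It is block diagonal, so $\Res(\cD^{\rm dSRN})$ is the union of the sets $\Res(\cD_n)$, and multiplicities add. We work only with the blocks.

Let $\Res^{\rm S}$ denote the image of $\Res$ under $\lambda\mapsto-\bar\lambda$. The antilinear map $\psi\mapsto\sigma_3\bar\psi$ anticommutes with $\cD_n$, so in fact $\Res^{\rm S}=\Res$.

\begin{theorem}[de~Sitter-Reissner-Nordstr\"om resonances]\label{main}
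There exist $K,\theta>0$ and polynomials $f_j$ of degree at most $j$, $j\geq1$, with the following property. For $N\in\N$ and $C>0$ put
$$\Omega_C=\{\lambda;\ -C<\Im\lambda<0,\ \Re\lambda>K,\ \Im\lambda>-\theta\Re\lambda\},$$
and define the pseudopoles
$$\mu^N_{k,l}=(l+\tfrac12)\Bigl(z_0+\sum_{j=1}^{N+1}\frac{f_j(2k+1)}{(l+\frac12)^j}\Bigr),\qquad l+\tfrac12\in\N,\quad k\in\N_0 .$$
There is an injective map $b_N$ from the pseudopoles into $\Res(\cD^{\rm dSRN})\cup\Res^{\rm S}(\cD^{\rm dSRN})$ whose image contains all resonances in $\Omega_C$, and
$$b_N(\mu)-\mu=\cO(|\mu|^{-N})\qquad\text{for }b_N(\mu)\in\Omega_C .$$
A resonance $b_N(\mu^N_{k,l})\in\Omega_C$ has multiplicity $2l+1$. The first two polynomials are
\begin{align}
f_1&=-\frac{i\omega}{2z_0}(2k+1),\notag\\
f_2&=\frac{\omega}{8z_0}\left[\Bigl(\frac{\omega}{z_0^2}-2b_{0,2}\Bigr)\bigl((2k+1)^2+1\bigr)+\frac{V'''(0)^2}{36\,\omega^5}\right],\label{f2}
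\end{align}
where
$$b_{0,2}=\frac{15}{4\cdot12^2}\frac{V'''(0)^2}{\omega^5}+\frac{V''''(0)}{32\,\omega^3}.$$
\end{theorem}

Pseudopoles are counted by their labels $(k,l)$. For bounded $k$ only finitely many of them coincide, so this convention is immaterial.

\medskip
\noindent{\bf Remark 1} (two corrections). This is Theorem 2.1 of \cite{I}, except for two formulas which have to be amended. First, the multiplicity is printed there as $2l-1$, although $m$ takes $2l+1$ values. Second, the $f_2$ printed there has the same coefficient of $(2k+1)^2$ as \eqref{f2}, but it has an imaginary term linear in $2k+1$ and no constant term. The linear term vanishes because of \eqref{I1} below.

The constant term does not vanish in general. With $\xi=1/r$ we have $d\xi/dx=-V$ and $V=\xi^2-2M\xi^3+Q^2\xi^4-\Lambda/3$. This gives
$$\omega^2=\Bigl(1-\frac{2Q^2}{r_0^2}\Bigr)z_0^4,\quad V'''(0)=12\Bigl(M-\frac{2Q^2}{r_0}\Bigr)z_0^6,\quad V''''(0)=\frac{16\omega^4}{z_0^2}+24Q^2z_0^8 .$$
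For $Q=0$, formula \eqref{f2} becomes
$$f_2=-\tfrac1{16}M^2z_0^3\bigl(15(2k+1)^2+7\bigr).$$
As a check, setting $\Lambda=0$ here gives the formal coefficient of Dolan and Ottewill \cite[Eq.~(19)]{DO} with their spin parameter put equal to $\frac12$.

\medskip
\noindent{\bf Remark 2.} The proof labels all resonances in the sector $\Re\lambda>K$, $\Im\lambda>-\theta\Re\lambda$, and locates them by \eqref{lead}. It does not give the exponential accuracy obtained for scalar waves in \cite{HZ}.

\medskip
In Section \ref{s-red} we identify resonances with the zeros of a Wronskian. Section \ref{s-free} contains the Riccati estimate and the resonance free domain. In Section \ref{s-top} we prove the quantization condition and compute its first terms. Theorem \ref{main} is deduced in Section \ref{s-app}.

\section{Reduction to Schr\"odinger equation}\label{s-red}

Near $r_\pm$, both $e^{\kappa_\pm x}$ and $\alpha$ equal $|r-r_\pm|^{1/2}$ times a non-vanishing analytic function of $r$. By the inverse function theorem, $\alpha$ is a holomorphic function of $w=e^{\kappa_\pm x}$ near $w=0$, with a simple zero there. Hence, for some $X,\delta_0>0$, it extends to a bounded holomorphic function without zeros on the simply connected domain
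$$U=\{|\Im x|<\delta_0\}\cup\{|\Re x|>X\},$$
and
\begin{equation}\label{alpha}
\alpha'/\alpha\ \text{ is bounded on }U,\qquad \alpha'/\alpha\to\kappa_\pm\quad\text{as }\Re x\to\pm\infty .
\end{equation}

Put $u=\psi_1+i\psi_2$ and $v=\psi_1-i\psi_2$. The equation $\cD_n\psi=\lambda\psi$ reads $u'=n\alpha u+i\lambda v$, $v'=i\lambda u-n\alpha v$. For $\lambda\neq0$ it is therefore equivalent to
\begin{equation}\label{S}
h^2u''=(V+h\alpha'-z^2)u,\qquad h=1/n,\quad z=h\lambda .
\end{equation}
Let $\Re\lambda>0$. In the variable $w$, equation \eqref{S} has a regular singular point at $w=0$, and the difference $2i\lambda/\kappa_\pm$ of its exponents is not real. The Frobenius method gives solutions $u_\pm$ such that $e^{\mp i\lambda x}u_\pm$ is a convergent power series in $w=e^{\kappa_\pm x}$ with constant term $1$. They are holomorphic in $(x,\lambda)\in U\times\{\Re\lambda>0\}$, and
\begin{equation}\label{out}
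hu_\pm'/u_\pm\to\pm iz\qquad\text{as }\Re x\to\pm\infty .
\end{equation}
Let $W=u_+u_-'-u_+'u_-$.

\begin{lemma}\label{l-W}
The resonances of $\cD_n$ in $\Re\lambda>0$ are the zeros of $W$. A simple zero is a resonance of multiplicity one.
\end{lemma}

\begin{proof}
Let $\psi_\pm$ be the spinors corresponding to $u_\pm$. Then $W=2\lambda\det(\psi_+,\psi_-)$. For $\Im\lambda>0$, $\psi_\pm$ is square integrable at $\pm\infty$, so $(\cD_n-\lambda)^{-1}$ has the kernel
$$2i\lambda W^{-1}\psi_\pm(x)\psi_\mp(y)^T\sigma_1,\qquad \pm(x-y)>0 .$$
This formula provides the continuation. At a zero of $W$ the spinors $\psi_\pm$ are proportional, so the numerator is a non-zero kernel of rank one.
\end{proof}

\section{Resonance free domain}\label{s-free}

Write $\rho=|z|$. Paths are polygonal, lie in $U$, and are parametrized by arc length $t$, with $\dot x=dx/dt$. If $u$ solves \eqref{S}, then $Y=hu'/u$ solves
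\begin{equation}\label{Ric}
hY'+Y^2=V+h\alpha'-z^2 .
\end{equation}

\begin{lemma}\label{l-disc}
For every $c\in(0,\frac12]$ there is $\eta\in(0,c)$ such that the following holds for all $n$ and all $\lambda$ with $|\lambda|\geq1/\eta$, $|\arg\lambda|\leq\eta$. Let $p$ be a continuous branch of $(V-\rho^2)^{1/2}$ along a path on which
\begin{equation}\label{prog}
\Re(p\dot x)\geq c\,(|\alpha|+\rho).
\end{equation}
If $|Y-p|\leq c|p|$ at one point of the path, then this inequality holds, and $u\neq0$, at all later points.
\end{lemma}

\begin{proof}
We have $c(|\alpha|+\rho)\leq|p|\leq|\alpha|+\rho$. Substituting $Y=p(1+\delta)$ in \eqref{Ric} gives
$$hp\,\delta'=-p^2\delta(2+\delta)+E,\qquad E=h\alpha'+\rho^2-z^2-(1+\delta)\,h\alpha\alpha'/p .$$
Now $h=\rho/|\lambda|\leq\eta\rho$ and $|\rho^2-z^2|\leq2\eta\rho^2$, while $\alpha'=\cO(|\alpha|)$ by \eqref{alpha}. So for $|\delta|\leq c$ we get $|E|=\cO(\eta c^{-3})|p|^2$, which is less than $c^2|p|^2$ if $\eta$ is small. Wherever $|\delta|=c$, it follows that
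$$\frac h2\frac{d}{dt}|\delta|^2\leq-c^2\bigl(2\Re(p\dot x)-c|p|\bigr)+c\,\frac{|E|}{|p|}\leq-c^3|p|+c\,\frac{|E|}{|p|}<0 .$$
Thus $\delta$ cannot leave the disc $|\delta|\leq c$. In particular $u'/u$ stays finite, so $u$ does not vanish.
\end{proof}

Next we construct a path satisfying \eqref{prog}. If $2\rho<z_0$, define $b_-<0<b_+$ by $\alpha(b_\pm)=2\rho$. Otherwise put $b_\pm=0$. For a small $\beta>0$, let $\Gamma_\rho$ consist of the segment $[b_-,b_+]$ and the two rays $b_\pm\pm e^{i\beta}[0,\infty)$, oriented from left to right.

\begin{lemma}\label{l-path}
One can fix $\beta\in(0,\pi/4)$ so that for every $d>0$ there is $c\in(0,\frac12]$ with the following property. For all $\rho>0$, on the part of $\Gamma_\rho$ where $|x|+|\rho-z_0|\geq d$, a continuous branch $p$ of $(V-\rho^2)^{1/2}$ satisfies \eqref{prog} and tends to $-i\rho$ at both ends.
\end{lemma}

\begin{proof}
On the segment, if it is present, $\alpha\geq2\rho$. The positive root then satisfies $p\geq\alpha-\rho\geq(\alpha+\rho)/3$. The two rays are treated in the same way, replacing $V(x)$ by $V(-x)$. So let $x=b+te^{i\beta}$ with $b=b_+$ and $t\geq0$.

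The function $g=-V'/V$ has $g(0)=0$ and $g'(0)>0$, and it is positive on $(0,\infty)$. By \eqref{alpha} it tends to $-2\kappa_+>0$ as $\Re x\to+\infty$. Hence, in some fixed sector around the positive axis,
$$|g|\leq C_0,\qquad \Re g\geq c_0\min(1,\Re x).$$
Write $V(x)=\rho^2e^L$, where $L=\log(V(b)/\rho^2)-\int_b^xg$, and note that $V(b)\leq4\rho^2$. Integrate horizontally from $b$ to $\Re x$ and then vertically to $x$. For small $\beta$ this gives
\begin{equation}\label{L}
\Re L\leq C_1-c_1t,\qquad c_0\,t\sin\beta\,\min(1,t\cos\beta)\leq-\Im L\leq C_0\beta t,
\end{equation}
with positive constants independent of $\beta$ and $\rho$. Put $T=(C_1+\log(1/\beta))/c_1$, and fix $\beta$ so small that $C_0\beta T\leq\pi/2$.

We claim that $\zeta=e^{2i\beta}(e^L-1)$ stays in a compact subset of $\C\setminus(-\infty,0]$ which depends only on $d$. For $t\geq T$ this holds because $|\zeta+e^{2i\beta}|\leq\beta<\sin2\beta$. For $t\leq T$ we have $-\pi/2\leq\Im L\leq0$. Then $e^L-1$ is bounded and lies in the closed lower half-plane, so $2\beta-\pi\leq\arg\zeta\leq2\beta$. It remains to keep $\zeta$ away from $0$.

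Suppose that $\zeta\to0$ along a sequence of pairs $(\rho,t)$ with $t\leq T$. Then $L\to0$, so $t\to0$ by \eqref{L}, and therefore $V(b)/\rho^2\to1$. Since $V(b)=4\rho^2$ when $b>0$, eventually $b=0$. Thus $x\to0$ and $\rho\to z_0$, which is excluded. This proves the claim.

Take $p=\rho e^{-i\beta}\sqrt\zeta$, with the principal root. Then $\Re(p\dot x)=\rho\Re\sqrt\zeta$ is at least a fixed positive multiple of $\rho$, and $|\alpha|\leq e^{C_1/2}\rho$. This gives \eqref{prog}. As $t\to\infty$ we have $\zeta\to-e^{2i\beta}$, so $p\to-i\rho$. At $t=0$ this branch agrees with the positive root on the segment or, if there is no segment, with the branch on the other ray.
\end{proof}

\begin{proposition}\label{p-free}
For every $d>0$ there is $\eta>0$ such that, for all $n\in\N$, the operator $\cD_n$ has no resonance with
$$|\lambda|\geq1/\eta,\qquad|\arg\lambda|\leq\eta,\qquad\bigl||\lambda|/n-z_0\bigr|\geq d .$$
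\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{l-path} and $\eta$ from Lemma \ref{l-disc}, and let $Y=hu_-'/u_-$. At the left end of $\Gamma_\rho$ we have $Y\to-iz$ and $p\to-i\rho$, and $|z-\rho|\leq\eta\rho<c\rho$. So $|Y-p|\leq c|p|$ holds far to the left, and hence on all of $\Gamma_\rho$. If $W=0$, then $Y\to iz$ at the right end by \eqref{out}. This gives $|z+\rho|\leq c\rho$, which is false since $\Re z>0$.
\end{proof}

\section{Barrier top resonances}\label{s-top}

\subsection{The quantization condition}

Let $x_*=ae^{i\beta}$ with $a>0$ small, and consider the rectangle with corners
$$x_*,\qquad A=-\bar x_*,\qquad -x_*,\qquad B=\bar x_* .$$
Its positively oriented boundary is $\gamma=\gamma_++\gamma_-$. Here $\gamma_+$ runs from $B$ through $x_*$ to $A$, and $\gamma_-$ runs from $A$ through $-x_*$ to $B$.

We use four \emph{entry paths}. Each starts at $\pm2x_*$, goes straight to $\pm x_*$, and then follows one side of the rectangle to $A$ or $B$. On the diagonal, horizontal and vertical pieces, $\Re(ix\dot x)$ equals $|x|\sin2\beta$, $a\sin\beta$ and $a\cos\beta$, respectively. So it is always at least $a\sin\beta$.

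Near $0$ write $z_0^2-V=\phi^2$, with $\phi=\omega x+\cO(x^2)$ holomorphic. For $z$ near $z_0$,
$$Y_0(x,z)=i\phi\,\bigl(1+(z^2-z_0^2)/\phi^2\bigr)^{1/2}$$
is a holomorphic square root of $V-z^2$ near the annulus $a\sin\beta\leq|x|\leq2a$. Choose first $a$ and then $\varepsilon$ small. For $|z-z_0|\leq\varepsilon$ we then have $|Y_0-i\omega x|\leq\frac12\omega a\sin\beta$ and $|\alpha+Y_0-z_0|<z_0$ on the annulus. In particular
\begin{equation}\label{entry}
\Re(Y_0\dot x)\geq\tfrac12\omega a\sin\beta\qquad\text{on the entry paths.}
\end{equation}
Since $V=z_0^2-\omega^2x^2+\cO(x^3)$, we may also assume that on the diagonal $AB$
\begin{equation}\label{diag}
\Im V(te^{-i\beta})\geq\tfrac12\omega^2t^2\sin2\beta,\qquad -a\leq t\leq a .
\end{equation}

The formal solution $\sum h^jY_j$ of \eqref{Ric} is determined by
\begin{equation}\label{rec}
2Y_0Y_1=\alpha'-Y_0',\qquad 2Y_0Y_j=-Y_{j-1}'-\sum_{i=1}^{j-1}Y_iY_{j-i}\quad(j\geq2).
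\end{equation}
Put $Y^{(N)}=\sum_{j\leq N}h^jY_j$. Below we decrease $\varepsilon$ and increase a threshold $n_0$ finitely many times, independently of $N$.

\begin{lemma}\label{l-exp}
For $|z-z_0|\leq\varepsilon$ and $n\geq n_0$, the solution $u_\pm$ has no zero on $\gamma_\pm$. For every $N$, uniformly in $z$ and $x\in\gamma_\pm$,
$$hu_\pm'/u_\pm=Y^{(N)}+\cO(h^{N+1}).$$
\end{lemma}

\begin{proof}
Here $\Gamma_\rho=e^{i\beta}\R$. Prolong an entry path backwards along this line to $\pm e^{i\beta}\infty$. We apply Lemma \ref{l-path} with $d=a$, reversing both the orientation and the sign of $p$ on the right ray, and we use \eqref{entry} with $z=\rho$. They show that \eqref{prog} holds on the whole prolonged path, with a fixed $c$. The branch $p$ tends to $\pm i\rho$ at infinity and equals $Y_0(\cdot,\rho)$ on the entry path. Indeed, the two branches agree between $\pm2x_*$ and $\pm x_*$, because both have $\Re(p\dot x)>0$ there.

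If $\varepsilon$ is small and $n_0$ is large, then $\lambda=nz$ satisfies the hypotheses of Lemma \ref{l-disc}. By \eqref{out}, $Y=hu_\pm'/u_\pm$ satisfies $|Y-p|\leq c|p|$ far out, and hence along the whole path. So on the entry path $u_\pm\neq0$, $Y$ is uniformly bounded, and $\Re(Y\dot x)\geq0$.

The difference $\Delta=Y-Y^{(N)}$ solves
$$h\Delta'+(Y+Y^{(N)})\Delta=\cO(h^{N+1}).$$
By \eqref{entry}, $\Re\bigl((Y+Y^{(N)})\dot x\bigr)\geq c_2>0$ for small $h$. Integrating this linear equation over a length $t$ of the entry path gives $\Delta=\cO(e^{-c_2t/h}+h^{N+1})$. On the sides of the rectangle $t\geq a$, and the lemma follows.
\end{proof}

We can now define the holomorphic functions
$$\nu(z)=\frac1{2\pi i}\left(\int_{\gamma_+}\frac{u_+'}{u_+}\,dx+\int_{\gamma_-}\frac{u_-'}{u_-}\,dx\right),\qquad I_j(z)=\frac1{2\pi i}\oint_\gamma Y_j\,dx .$$
Since $Y_0Y_0'=\alpha\alpha'$, we have $2Y_1=(\log(\alpha+Y_0))'-(\log Y_0)'$. Along $\gamma$, the function $Y_0$ winds once around $0$, and $\alpha+Y_0$ does not wind. Therefore
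\begin{equation}\label{I1}
I_1\equiv-\tfrac12 ,
\end{equation}
and Lemma \ref{l-exp} gives
\begin{equation}\label{Phi}
\Phi_h(z):=h\bigl(\nu(z)+\tfrac12\bigr)=I_0(z)+\sum_{j=2}^Nh^jI_j(z)+\cO(h^{N+1}).
\end{equation}
At $z=z_0$ we have $Y_0=i\phi$ and $\partial_zY_0=iz_0/\phi$. So
$$I_0(z_0)=0,\qquad I_0'(z_0)=iz_0/\omega .$$

By the Cauchy estimates, we may assume that $I_0'$ and $\Phi_h'$ differ from $iz_0/\omega$ by at most $z_0/(2\omega)$ on the disc $|z-z_0|\leq\varepsilon$. Then $I_0$ and $\Phi_h$ are injective there, their inverses are uniformly Lipschitz, and their images contain a fixed disc around $0$. Let $Z=I_0^{-1}$. For a small $s_0>0$ put
$$\cJ=\{(k,n);\ k\in\N_0,\ n\geq n_0,\ s:=h(k+\tfrac12)\leq s_0\},\qquad\lambda_{k,n}=n\,\Phi_h^{-1}(s).$$
From \eqref{Phi} and $h\leq2s$ we obtain
\begin{equation}\label{lead}
h\lambda_{k,n}=Z(s)+\cO(h^2)=z_0-i\frac{\omega}{z_0}\,s+\cO(s^2).
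\end{equation}

\begin{proposition}\label{p-top}
One can choose $s_0$, $\varepsilon_1>0$ and $n_0$ so that the following hold.
\begin{enumerate}
\item[(i)] Every resonance of $\cD_n$ with $n\geq n_0$ and $|\lambda/n-z_0|\leq\varepsilon_1$ is one of the $\lambda_{k,n}$ with $s\leq s_0/2$.
\item[(ii)] For $(k,n)\in\cJ$, the number $\lambda_{k,n}$ is a resonance of $\cD_n$ of multiplicity one.
\item[(iii)] These numbers are pairwise distinct, and $\Im\lambda_{k,n}\leq-\omega(k+\frac12)/(2z_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) At a resonance, $u_+$ and $u_-$ are proportional. By the argument principle, $\nu(z)$ is then the number $k\in\N_0$ of zeros of $u_+$ inside the rectangle. So $\Phi_h(z)=h(k+\frac12)$. Since $\Phi_h(z)=\cO(\varepsilon_1+h^2)$, this value is at most $s_0/2$ once $\varepsilon_1$ and $1/n_0$ are small compared with $s_0$.

(ii) Let $y$ solve \eqref{S} with $y(A)=0$, $y'(A)=1$. Comparing Cauchy data at $A$ gives $u_+(A)u_--u_-(A)u_+=Wy$. By the definition of $\nu$,
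$$e^{2\pi i\nu}=\frac{u_+(A)\,u_-(B)}{u_+(B)\,u_-(A)} .$$
Hence
\begin{equation}\label{cross}
u_+(B)\,u_-(A)\,\bigl(e^{2\pi i\nu}-1\bigr)=W\,y(B).
\end{equation}
At $\lambda_{k,n}$ we have $\nu=k$ and $\partial_z\nu\neq0$, so the left side has a simple zero. By Lemma \ref{l-W}, it suffices to show that $y(B)\neq0$ there.

Suppose that $y(B)=0$. Then $\tilde y(t)=y(te^{-i\beta})$ vanishes at $t=\pm a$. Multiply \eqref{S} by $\overline{\tilde y}$, integrate by parts along the diagonal, and take imaginary parts:
\begin{equation}\label{energy}
h^2\sin2\beta\int_{-a}^a\Bigl|\frac{d\tilde y}{dt}\Bigr|^2dt+\int_{-a}^a\Im(V+h\alpha'-z^2)\,|\tilde y|^2\,dt=0 .
\end{equation}
For small $s_0$, \eqref{lead} gives $-\Im z^2\geq\omega s\geq\omega h/2$. Using \eqref{diag} and $\alpha'(0)=0$, we get
$$\Im(V+h\alpha'-z^2)\geq\tfrac12\omega^2t^2\sin2\beta-\cO(h|t|)+\tfrac12\omega h\geq\tfrac12\omega h-\cO(h^2)>0 .$$
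So \eqref{energy} forces $\tilde y=0$, contrary to $y'(A)=1$.

(iii) The inequality follows from \eqref{lead} for small $s_0$. Also $\lambda_{k,n}=H(n,k+\frac12)+\cO(1/n)$, where $H(\sigma,\tau)=\sigma Z(\tau/\sigma)$. On the convex cone $0<\tau\leq s_0\sigma$, the partial derivatives of $H$ are $z_0+\cO(s_0)$ and $-i\omega/z_0+\cO(s_0)$. The numbers $z_0$ and $-i\omega/z_0$ are independent over $\R$. So for small $s_0$, the values of $H$ at different points $(n,k+\frac12)$ are uniformly separated. The same then holds for the $\lambda_{k,n}$ if $n_0$ is large.
\end{proof}

\subsection{Explicit calculation of the coefficients}

By the implicit function theorem, the equation
$$I_0(z)+\sum_{j=2}^Nh^jI_j(z)=s$$
has a solution $z=Z_N(s,h)$, holomorphic near $(0,0)$, with $Z_N(0,0)=z_0$. Its Taylor coefficients of total degree $j$ do not depend on $N\geq j$. Define $f_j(2k+1)$ as the homogeneous part of degree $j$, evaluated at $(s,h)=(k+\frac12,1)$. It is a polynomial in $2k+1$ of degree at most $j$. By \eqref{Phi} and the Lipschitz bound for $\Phi_h^{-1}$, we have for bounded $k$
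\begin{equation}\label{exp}
h\lambda_{k,n}=Z_N\bigl(h(k+\tfrac12),h\bigr)+\cO(h^{N+1})=z_0+\sum_{j=1}^Nh^jf_j(2k+1)+\cO(h^{N+1}).
\end{equation}
Comparing powers of $h$ gives, with $I_j$ and its derivatives taken at $z_0$,
\begin{equation}\label{match}
I_0'f_1=k+\tfrac12,\qquad I_0'f_2+\tfrac12I_0''f_1^2+I_2=0 .
\end{equation}
The first equation is the formula for $f_1$.

For the second, we have $\partial_z^2Y_0=-Y_0^{-1}-z^2Y_0^{-3}$. Also, \eqref{rec} and an integration by parts give
$$\oint_\gamma Y_2\,dx=-\oint_\gamma\frac{Y_1}{2Y_0}\Bigl(Y_1+\frac{Y_0'}{Y_0}\Bigr)dx=\oint_\gamma\frac{Y_0'^2-\alpha'^2}{8Y_0^3}\,dx=\oint_\gamma\frac{z^2\alpha'^2}{8Y_0^5}\,dx .$$
At $z=z_0$ we have $Y_0=i\phi$ and $\alpha'^2=\phi^2\phi'^2/(z_0^2-\phi^2)$. Writing $\res$ for the residue at $x=0$, we get
$$I_0''=\frac i\omega-iz_0^2\res\frac1{\phi^3},\qquad I_2=-\frac i8\Bigl(\res\frac{\phi'^2}{\phi^3}+\frac{\omega}{z_0^2}\Bigr).$$
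Put $v_3=V'''(0)/(6\omega^2)$ and $v_4=V''''(0)/(24\omega^2)$, so that $\phi^2=\omega^2x^2(1-v_3x-v_4x^2+\cdots)$. Then
\begin{align*}
\phi^{-3}&=(\omega x)^{-3}\bigl(1+\tfrac32v_3x+(\tfrac32v_4+\tfrac{15}8v_3^2)x^2+\cdots\bigr),\\
\phi'^2&=\omega^2\bigl(1-2v_3x+(\tfrac14v_3^2-3v_4)x^2+\cdots\bigr).
\end{align*}
Since $\frac32v_4+\frac{15}8v_3^2=2\omega b_{0,2}$, the two residues are $2b_{0,2}/\omega^2$ and $v_3^2/\omega-2b_{0,2}$. Thus
$$I_0''=\frac{iz_0^2}{\omega^2}\Bigl(\frac{\omega}{z_0^2}-2b_{0,2}\Bigr),\qquad I_2=-\frac i8\Bigl(\frac{\omega}{z_0^2}-2b_{0,2}+\frac{v_3^2}{\omega}\Bigr).$$
Substitution in \eqref{match} gives \eqref{f2}.

\section{Application to de~Sitter-Reissner-Nordstr\"om resonances}\label{s-app}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{p-free} with $d=\varepsilon_1/2$. Choose $\theta$ small and $K$ large, and let
$$\Omega=\{\lambda;\ \Re\lambda>K,\ -\theta\Re\lambda<\Im\lambda<0\}.$$
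Then a resonance $\lambda\in\Omega$ of any $\cD_n$ satisfies $|\lambda/n-z_0|\leq\varepsilon_1$. Consequently $n\geq K/(z_0+\varepsilon_1)\geq n_0$. By Proposition \ref{p-top}(i), $\lambda=\lambda_{k,n}$ with $(k,n)$ in
$$\cJ'=\{(k,n)\in\cJ;\ h(k+\tfrac12)\leq s_0/2\}.$$
By (ii) and (iii), this resonance belongs to only one $\cD_n$, for which it is simple. That operator occurs $2l+1$ times in $\cD^{\rm dSRN}$, which gives the multiplicity.

Put $b_N(\mu^N_{k,l})=\lambda_{k,n}$ for $(k,n)\in\cJ'$, where $n=l+\frac12$. The resonances $\lambda_{k,n}$ with $(k,n)\in\cJ\setminus\cJ'$ form an infinite set, which lies outside $\Omega$ by (iii). Map the remaining pseudopoles injectively into this set. Then $b_N$ is injective, and its image contains all resonances in $\Omega\supset\Omega_C$.

If $b_N(\mu^N_{k,l})\in\Omega_C$, then $(k,n)\in\cJ'$, and $k\leq2Cz_0/\omega$ by (iii). So $\mu^N_{k,l}=\cO(n)$, and \eqref{exp} with $N+1$ in place of $N$ gives
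$$b_N(\mu^N_{k,l})-\mu^N_{k,l}=\cO(n^{-N-1})=\cO(|\mu^N_{k,l}|^{-N}).\qedhere$$
\end{proof}

\end{document}
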